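\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Exx}{E^{\times\times}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\scov}{\operatorname{sc}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Derivations, spectral gap and isoperimetry]{Spectral gap and isoperimetry determine innerness of derivations into noncommutative symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

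\begin{abstract}
Fix a separable $C^*$-subalgebra $\cA$ of a semifinite von Neumann algebra $(\cM,\tau)$. We prove that $H^1(\cA,E(\cM,\tau))=0$ for all symmetric spaces $E$ with nontrivial Boyd indices if and only if $\cA$ has spectral gap in $\cM$, and that the separable part of weak $L_2$ alone decides this. If the $\tau$-compact commutant of $\cA$ is finite-dimensional, we characterize vanishing for each individual space $E$ which is closed in a K\"othe bidual consisting of functions vanishing at infinity. The criterion is a Levi property weighted by the isoperimetric profile of $\cA$. For algebras on a Hilbert space with no finite-dimensional invariant subspace and with an amenable trace modulo the compacts, we answer Hoover's question for all ideals properly contained in the compacts, normed or not. Amenability, inner amenability, property (T) and property $\Gamma$ are all detected by bounded derivations.
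\end{abstract}

\maketitle

\section{Introduction}

A derivation from a $C^*$-algebra $\cA$ into an $\cA$-bimodule $X$ is a linear map $\delta$ with $\delta(ab)=\delta(a)b+a\delta(b)$. It is \emph{inner} if it has the form $\delta_x(a)=[a,x]$ with $x\in X$. We write $H^1(\cA,X)=0$ when all derivations are inner.

Hoover \cite{Hoover} asked when $H^1(\cA,\cJ)=0$ for a $C^*$-algebra $\cA\subset B(\cH)$ and an ideal $\cJ$ of $B(\cH)$, and proved that this holds for the Schatten classes. For von Neumann algebras and the ideal $K(\cH)$ of compact operators, it holds by the work of Johnson--Parrott \cite{JP} and Popa \cite{Popa}. Bader, Gelander and Monod \cite{BGM} treated preduals of von Neumann algebras, and ideals of semifinite algebras were studied in \cite{BHLS}. Huang and Sukochev \cite{HS} then showed that, for a symmetric space $E$ of functions vanishing at infinity, $H^1(\cA,E(\cM,\tau))=0$ holds for \emph{all} inclusions $\cA\subset\cM$ exactly when $E$ has the Levi property, that is, $E=\Exx$. Recently, Gao, Huang, Xu and Zhu \cite{GHXZ} obtained innerness for a large class of quasi-Banach spaces, and the solution of Kadison's similarity problem in \cite{OAI} covers the module $B(\cH)$.

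These theorems single out modules which work for all algebras in a large class. When $E$ fails the Levi property, they show that some specially chosen algebra has an outer derivation, but they do not say what happens for a given one.

\begin{question}\label{q}
Given $\cA\subset\cM$, for which symmetric spaces or ideals are all derivations on $\cA$ inner? Which features of the inclusion does the answer depend on?
\end{question}

We give three necessary and sufficient conditions.

Theorem \ref{thmA} applies to every separable $C^*$-subalgebra of every semifinite von Neumann algebra. It says that derivations into all symmetric spaces with nontrivial Boyd indices are inner if and only if $\cA$ has spectral gap in $\cM$. It is enough to test one space, the separable part $L^0_{p,\infty}$ of weak $L_p$. For example, an infinite countable group $G$ is amenable if and only if $C_r^*(G)$ has an outer derivation into the ideal of operators on $\ell_2(G)$ with singular values $o(n^{-1/2})$. Inner amenability, property (T) and property $\Gamma$ have similar descriptions (Corollary \ref{groups}). The derivations here are bounded and everywhere defined, in contrast with the unbounded ones in Peterson's characterization of property (T) \cite{Pet}.

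Theorem \ref{thmB} treats one space at a time and allows arbitrary Boyd indices. It assumes that the $\tau$-compact commutant of $\cA$ is finite-dimensional and that $E$ is closed in $\Exx$. The inclusion then enters only through a numerical sequence, its isoperimetric profile, which measures how nearly invariant a projection of given trace can be. When the profile tends to zero, the criterion is the Levi property. When it is bounded below, the criterion is much weaker.

Theorem \ref{thmC} returns to Hoover's setting and requires no norm on the ideal. The Levi property is replaced by a purely algebraic condition, soft complementation in the sense of Kaftal and Weiss \cite{KW}.

Our starting point is the theorem of \cite{HS}, which provides an implementing operator $x$ in the K\"othe bidual. The problem is to compare the singular values of $x$ with those of its commutators. In Section \ref{s:cheeger} we show that a drop of $\mu(x)$ at a scale without F{\o}lner projections forces a commutator of the same size. This combines a device of Connes \cite{Connes} with a rank estimate for the Cayley transform. In Section \ref{s:outer} we construct operators with prescribed singular values whose commutators are no larger than this obstruction requires. Links between commutators modulo normed ideals and nonlinear potential theory are familiar from Voiculescu's work on the quasicentral modulus \cite{V18,V21}, which concerns finitely many operators rather than the $C^*$-algebra they generate.

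We do not settle Question \ref{q} in full. In particular, our constructions of outer derivations need separability, and we have no criterion for an individual space $E$ when the $\tau$-compact commutant is infinite-dimensional.

\section{Preliminaries}

Throughout, $\cM$ is a von Neumann algebra with a faithful normal semifinite trace $\tau$. Adjoining $\one$ to a $C^*$-subalgebra does not affect innerness, so we assume that $\one\in\cA$.

\subsection{Singular values and symmetric spaces}
We refer to \cite{FK,KPS,HS} for the following facts. Let $S(\cM,\tau)$ be the algebra of $\tau$-measurable operators, and let $e^{|x|}$ be the spectral measure of $|x|$. The singular value function $\mu(x)$ is determined by
\[
\mu(t;x)>s\iff \tau(e^{|x|}(s,\infty))>t .
\]
The ideal $S_0(\cM,\tau)$ of $\tau$-compact operators consists of those $x$ with $\mu(t;x)\to0$ as $t\to\infty$. We write $\rk x$ for the trace of the support of $|x|$. This rank is subadditive and does not increase under multiplication. We have $\mu(t;x)\le s$ if and only if $x=y+z$ with $\rk y\le t$ and $\norm z_\infty\le s$.

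A symmetric function space $E$ is always a Banach space of functions on $(0,\infty)$. Dilations $f\mapsto f(\cdot/s)$ are bounded on $E$, and their norms define the Boyd indices $1\le p_E\le q_E\le\infty$. The indices are \emph{nontrivial} if $1<p_E\le q_E<\infty$. The space $E(\cM,\tau)=\{x:\mu(x)\in E\}$ is a Banach $\cM$-bimodule \cite{KS}.

The K\"othe bidual $\Exx$ contains $E$ and has the Fatou property, and the two norms agree on $L_1\cap L_\infty$. Thus the closure $E^0$ of $L_1\cap L_\infty$ in $E$ is closed in $\Exx$, and it has the same K\"othe bidual. Every separable $E$ equals $E^0$. For $1<p<\infty$ we norm $L_{p,\infty}$ by $\sup_t t^{1/p-1}\int_0^t\mu(s;f)\,ds$. The space $L^0_{p,\infty}$ contains $L_p$, and both its Boyd indices equal $p$.

Derivations from a $C^*$-algebra into a Banach bimodule are bounded \cite{Ringrose}. We also use the following result.

\begin{theorem}[Huang--Sukochev \cite{HS}]\label{HS}
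If $F\subset S_0(0,\infty)$ is a symmetric function space with the Fatou property, then $H^1(\cA,F(\cM,\tau))=0$ for every $C^*$-subalgebra $\cA$ of $\cM$.
\end{theorem}

\subsection{Spectral gap and the isoperimetric profile}
When $\cA$ is separable, we fix unitaries $u_1,u_2,\dots$ generating it and put
\[
\partial_r(x)=\sum_{j\ge1}2^{-j}\norm{[u_j,x]}_r,\qquad r=2,\infty .
\]
Let $P$ be the orthogonal projection of $L_2(\cM,\tau)$ onto the vectors commuting with $\cA$.

\begin{definition}
We say that $\cA$ has \emph{spectral gap} in $\cM$ if there is no sequence of unit vectors $x_n\in\ker P$ with $\norm{[a,x_n]}_2\to0$ for all $a\in\cA$.

The \emph{isoperimetric profile} of $\cA$ in $\cM$ is
\[
I(k)=\min\Big\{1,\ \inf\Big\{\frac{\partial_2(e)}{\norm e_2}:\ e\in\cM\text{ a projection},\ 2^k\le\tau(e)\le2^{k+1}\Big\}\Big\},\qquad k\in\mathbb Z,
\]
where $\inf\emptyset=\infty$. For $x\in S_0(\cM,\tau)$ we define the function
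\[
\nabla x=\sum_{k\in\mathbb Z}I(k)\big(\mu(2^k;x)-\mu(2^{k+1};x)\big)\chi_{[2^k,2^{k+1})}.
\]
\end{definition}

The averaging operator
\[
\Psi(x)=\frac x2+\frac14\sum_{j\ge1}2^{-j}(u_jxu_j^*+u_j^*xu_j)
\]
is a contraction on each $L_r(\cM,\tau)$. On $L_2(\cM,\tau)$ we have $0\le\Psi\le1$ and
\begin{equation}\label{dirichlet}
\partial_2(x)^2\le\sum_j2^{-j}\norm{[u_j,x]}_2^2=4\langle(1-\Psi)x,x\rangle\le2\norm x_2\,\partial_2(x).
\end{equation}
Hence $\Psi^n\to P$ strongly. It follows that $P$ is contractive on $L_1(\cM,\tau)\cap\cM$ for every $L_r$-norm, $1\le r\le\infty$. So $P$ extends compatibly to all $L_r(\cM,\tau)$ with $r<\infty$, and its range commutes with $\cA$. Put
\[
Q_n=\Psi^n(1-P)=\Psi^n-P .
\]
By \eqref{dirichlet}, spectral gap is equivalent to $\norm{Q_1}_{L_2\to L_2}<1$.

\subsection{Ideals of compact operators}
Let $\cH$ be a separable infinite-dimensional Hilbert space, and let $\cJ\subset K(\cH)$ be a two-sided ideal of $B(\cH)$. Its \emph{soft cover} $\scov\cJ$ is the ideal of those compact $x$ for which $\operatorname{diag}(\alpha(n)\mu(n;x))_{n\ge0}\in\cJ$ for every sequence $\alpha$ decreasing to $0$. The ideal $\cJ$ is \emph{soft-complemented} if $\scov\cJ=\cJ$. All countably generated ideals have this property \cite{KW}.

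An \emph{amenable trace} on a unital $C^*$-algebra of operators is the restriction of a state $\varphi$ on the algebra of all bounded operators such that $\varphi(ax)=\varphi(xa)$ for all $a$ in the $C^*$-algebra and all $x$. This notion does not depend on the faithful representation.

\section{A Cheeger type inequality for singular values}\label{s:cheeger}

In this section $\cA$ is separable. The estimate below is pointwise in the scale, which is why it applies to spaces with arbitrary Boyd indices.

\begin{proposition}\label{cheeger}
For every $\varepsilon\in(0,1)$ there are $c>0$ and $N\in\mathbb N$ with the following property. If $x=x^*\in S_0(\cM,\tau)$ and $k\in\mathbb Z$ satisfy
\begin{equation}\label{steep}
I(k)\ge\varepsilon\quad\text{and}\quad\mu(2^{k+1};x)\le(1-\varepsilon)\mu(2^k;x),
\end{equation}
then $\mu(c2^k;[u_j,x])\ge c\,\mu(2^k;x)$ for some $j\le N$.
\end{proposition}

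\begin{proof}
Put $t=2^k$. We may assume that $\mu(t;x)=1$. Let $g:\mathbb R\to[0,1]$ be an even continuous function with $g(s)=0$ for $|s|\le1-\varepsilon$ and $g(s)=1$ for $|s|\ge1-\varepsilon/2$. Put $h=g(x)$. Then $\rk h\le2t$, and the projections $e_s=e^{h^2}(s,\infty)$, $0<s<1$, have trace in $[t,2t]$.

For positive $h,h'\in L_2(\cM,\tau)$, Connes' inequality \cite[Lemma 1.2.6]{Connes} states that
\[
\int_0^\infty\norm{e^{h^2}(s,\infty)-e^{h'^2}(s,\infty)}_2^2\,ds\le\norm{h-h'}_2\norm{h+h'}_2 .
\]
Taking $h'=u_jhu_j^*$ and using the Cauchy--Schwarz inequality twice, we get
\[
\varepsilon\sqrt t\le\int_0^1\partial_2(e_s)\,ds\le\big(2\norm h_2\,\partial_2(h)\big)^{1/2}.
\]
Thus $\partial_2(h)\ge2\gamma\sqrt t$, where $\gamma=\varepsilon^2/6$. Choose $N$ with $3\cdot2^{-N}\le\gamma$. Since $\norm{[u_j,h]}_2\le3\sqrt t$ for all $j$, there is $u\in\{u_1,\dots,u_N\}$ with
\begin{equation}\label{large}
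\norm{[u,h]}_2^2\ge\gamma^2t .
\end{equation}

Let $v=(x-i)(x+i)^{-1}$. As $g$ has the same limit at $\pm\infty$, there is a trigonometric polynomial $w$, depending only on $\varepsilon$, with $\norm{h-w(v)}_\infty\le\gamma/16$. Suppose that $\mu(ct;[u,x])<c$. The identity
\[
[u,v]=2i(x+i)^{-1}[u,x](x+i)^{-1}
\]
shows that $[u,v]$ is the sum of an operator of rank at most $ct$ and an operator of norm at most $2c$. The same holds for $[u,v^{-1}]$. By the Leibniz rule there is $L$, depending only on $w$, such that
\[
\mu(Lct;[u,h])\le Lc+\gamma/8 .
\]
Since $\norm{[u,h]}_\infty\le2$ and $\rk[u,h]\le4t$, we obtain
\[
\norm{[u,h]}_2^2\le4Lct+4t(Lc+\gamma/8)^2 .
\]
This contradicts \eqref{large} if $c=c(\varepsilon)$ is small enough.
\end{proof}

\section{Main results}\label{s:main}

In this section we state the three theorems and prove the assertions about inner derivations. The converses are proved in Section \ref{s:outer}.

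\begin{theorem}\label{thmA}
Let $\cA$ be a separable $C^*$-subalgebra of $\cM$ and let $1<p<\infty$. The following are equivalent:
\begin{enumerate}
\item $\cA$ has spectral gap in $\cM$;
\item $H^1(\cA,E(\cM,\tau))=0$ for every symmetric function space $E$ with nontrivial Boyd indices;
\item $H^1(\cA,L^0_{p,\infty}(\cM,\tau))=0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)$]
Only the first implication needs proof. Choose $1<r<p_E\le q_E<s<\infty$, so that $E\subset L_r+L_s$. The norms of $Q_n$ decay geometrically on $L_2$ and are at most $2$ on $L_1$. By interpolation and duality they decay geometrically on $L_r$ and $L_s$. The noncommutative Boyd theorem \cite{Dirksen} bounds the norm of a linear map on $E(\cM,\tau)$ by a constant times the larger of its norms on $L_r$ and $L_s$. Hence $\sum_n\norm{Q_n}_{E\to E}<\infty$.

Let $\delta:\cA\to E(\cM,\tau)$ be a derivation. By Theorem \ref{HS}, $\delta=\delta_x$ with $x\in(L_r+L_s)(\cM,\tau)$. Since $\delta$ is bounded, $x-\Psi x\in E(\cM,\tau)$. Therefore the sums
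\[
\sum_{n=0}^{N-1}Q_n(x-\Psi x)=x-Px-Q_Nx
\]
converge in $E(\cM,\tau)$. As $Q_Nx\to0$ in $L_r+L_s$, their limit is $x-Px$, and this operator implements $\delta$.
\end{proof}

\begin{theorem}\label{thmB}
Let $\cA$ be a separable $C^*$-subalgebra of $\cM$, and let $E$ be a symmetric function space which is closed in $\Exx$, with $\Exx\subset S_0(0,\infty)$. Consider the conditions:
\begin{enumerate}
\item every $x\in\Exx(\cM,\tau)$ with $\nabla x\in E$ belongs to $E(\cM,\tau)$;
\item $H^1(\cA,E(\cM,\tau))=0$.
\end{enumerate}
Then $(1)\Rightarrow(2)$. If the space of $\tau$-compact operators commuting with $\cA$ is finite-dimensional, then $(1)\Leftrightarrow(2)$.
\end{theorem}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
By Theorem \ref{HS}, a derivation into $E(\cM,\tau)$ has the form $\delta_x$ with $x\in\Exx(\cM,\tau)$. Since $[a,x^*]=-[a^*,x]^*$, we may assume that $x=x^*$.

Fix $\varepsilon\in(0,1)$, and take $c$ and $N$ from Proposition \ref{cheeger}. Let $t\in[2^k,2^{k+1})$. If \eqref{steep} fails, then $(\nabla x)(t)\le\varepsilon\mu(2^k;x)$. If it holds, the proposition applies. In both cases
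\[
(\nabla x)(t)\le\varepsilon\mu(t/2;x)+c^{-1}\sum_{j\le N}\mu(ct/2;[u_j,x]).
\]
The last sum belongs to $E$, so $\nabla x$ is within $2\varepsilon\norm x_{\Exx}$ of $E$ in $\Exx$. As $\varepsilon$ is arbitrary and $E$ is closed, $\nabla x\in E$. By (1), $x\in E(\cM,\tau)$.
\end{proof}

\begin{theorem}\label{thmC}
Let $\cA\subset B(\cH)$ be a $C^*$-algebra with no nonzero finite-dimensional invariant subspace, and let $0\ne\cJ\subsetneq K(\cH)$ be any two-sided ideal of $B(\cH)$.
\begin{enumerate}
\item Every derivation $\delta:\cA\to\cJ$ equals $\delta_x$ for a unique compact operator $x$, and $x\in\scov\cJ$.
\item If $\cA$ is separable and $\cA/(\cA\cap K(\cH))$ has an amenable trace, then $H^1(\cA,\cJ)=0$ if and only if $\cJ$ is soft-complemented.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1)]
A compact operator commuting with $\cA$ is zero, which gives uniqueness. The map $\delta$ is bounded for the operator norm. Put
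\[
\rho(t)=\sup\{\mu(t;\delta(a)):a\in\cA,\ \norm a_\infty\le1\}.
\]

We claim that $\rho(t)\to0$. Otherwise $\rho>c$ for some $c>0$. Choose $\theta\in(0,1)$ with $\norm\delta\theta/(1-\theta)\le c/4$. Let $\alpha\le1$ be any sequence decreasing to $0$, and take $0=n_0<n_1<\cdots$ with $\alpha(n_j)\le\theta^j$. We choose contractions $a_0,a_1,\ldots\in\cA$ inductively. At step $j$, take $m$ with $\mu(m;\delta(\sum_{l<j}\theta^la_l))\le c\theta^j/4$, and then $a_j$ with $\mu(n_{j+1}+m;\delta(a_j))>c$. The element $a=\sum_j\theta^ja_j$ satisfies
\[
\mu(n_{j+1};\delta(a))\ge c\theta^j-c\theta^j/4-c\theta^j/4 .
\]
Hence $\mu(n;\delta(a))\ge c\alpha(n)/2$ for all $n$. As $\alpha$ is arbitrary, $\cJ=K(\cH)$, a contradiction.

We may assume that $\rho\neq0$. The Marcinkiewicz space with norm $\sup_t\int_0^t\mu(f)\big/\int_0^t\rho$ has the Fatou property and is contained in $S_0(0,\infty)$. By Theorem \ref{HS}, $\delta=\delta_x$ with $x$ compact. To prove that $x\in\scov\cJ$, we may assume that $x$ is self-adjoint and has infinite rank.

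For a finite rank projection $e$, the closed convex hull of $\{ueu^*:u\in\cA\text{ unitary}\}$ in the Hilbert--Schmidt class contains $0$, since its element of least norm commutes with $\cA$. Hence $\inf_u\operatorname{Tr}(e'ueu^*)=0$ for every finite rank projection $e'$. So, given finitely many compact operators $y$, a single unitary $u\in\cA$ makes all the norms $\norm{yue}_\infty$ as small as we wish.

Let $\alpha\le1$ decrease to $0$, and take $0=n_0<n_1<\cdots$ with $\alpha(n_j)\le4^{-j}$. Let $e_j$ project onto the span of the first $n_{j+1}$ eigenvectors of $x$, ordered by decreasing modulus of the eigenvalues. Choose unitaries $v_j\in\cA$ inductively so that
\[
\Big\|e_jv_j^*\sum_{l<j}4^{-l}v_le_j\Big\|_\infty\le\frac{4^{-j}}{12},\qquad
\norm{xv_je_j}_\infty\le\frac{4^{-j}}{16}\mu(n_{j+1};x).
\]
Put $a=\sum_{j\ge0}4^{-j}v_j$. Then $\norm a_\infty\le4/3$ and $\norm{e_jv_j^*ae_j-4^{-j}e_j}_\infty\le\frac5{12}4^{-j}$. From
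\[
e_jv_j^*[a,x]e_j=(e_jv_j^*ae_j)\,xe_j-(xv_je_j)^*ae_j
\]
we get $\mu(n;[a,x])\ge(\frac7{12}-\frac1{12})4^{-j}\mu(n;x)$ for $n<n_{j+1}$. Thus $\alpha(n)\mu(n;x)\le2\mu(n;\delta(a))$ for all $n$, and $x\in\scov\cJ$.
\end{proof}

\section{Outer derivations}\label{s:outer}

In this section $\cA$ is separable.

\subsection{Algebras without spectral gap}
Assume that $\cA$ does not have spectral gap. Fix $1<p<\infty$ and an even integer $q>\max\{p,p'\}$, where a prime denotes the conjugate exponent. We call a sequence $y_m\in L_1(\cM,\tau)\cap\cM$ \emph{localized at scales} $t_m>0$ if, for some constant $C$,
\begin{equation}\label{loc}
Py_m=0,\quad\norm{y_m}_1\le Ct_m,\quad\norm{y_m}_q\le Ct_m^{1/q},\quad\norm{y_m}_2^2\ge t_m/C,\quad\partial_2(y_m)=o(t_m^{1/2}).
\end{equation}

The first lemma is a restricted weak type interpolation argument.

\begin{lemma}\label{localize}
There are nonzero $\tau$-finite projections $e_n$ such that the self-adjoint operators $y_n=Q_ne_n$ are localized at scales $\tau(e_n)$.
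\end{lemma}

\begin{proof}
Fix $n$, and let $\kappa$ be the supremum of $\norm{Q_ne}_2/\norm e_2$ over nonzero $\tau$-finite projections $e$. If $\tau(e)\in(2^k,2^{k+1}]$ and $\tau(e')\in(2^l,2^{l+1}]$, then
\[
|\tau(e'Q_ne)|\le\min\{2\kappa\,2^{(k+l)/2},\,4\cdot2^{\min(k,l)}\}\le\sqrt{8\kappa}\;2^{(k+l)/2}\,2^{-|k-l|/4}.
\]
Write positive $x,y\in\cM$ with $\tau$-finite supports as integrals of their spectral projections. The set of $s>0$ with $\tau(e^x(s,\infty))>2^k$ has measure $\mu(2^k;x)$, and $\sum_k2^k\mu(2^k;x)^2\le2\norm x_2^2$. Young's inequality on $\mathbb Z$ gives
\[
|\tau(yQ_nx)|\le C_0\sqrt\kappa\,\norm x_2\norm y_2
\]
with an absolute constant $C_0$. Since $\norm{Q_n}_{L_2\to L_2}=1$, the number $\kappa$ is bounded below by a positive absolute constant. Choose $e_n$ with $\norm{Q_ne_n}_2\ge\frac\kappa2\norm{e_n}_2$. Then $\norm{y_n}_r\le2\norm{e_n}_r$ for $1\le r\le\infty$, and by \eqref{dirichlet},
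\[
\partial_2(y_n)^2\le4\langle(1-\Psi)\Psi^{2n}e_n,e_n\rangle\le4\tau(e_n)/(2n+1).\qedhere
\]
\end{proof}

\begin{lemma}\label{extreme}
There is a sequence localized at scales tending to $0$ or to $\infty$.
\end{lemma}

\begin{proof}
We may assume that the scales in Lemma \ref{localize} stay in a compact subset of $(0,\infty)$. After rescaling, we have self-adjoint contractions $y_n$, bounded in $L_1$, with $Py_n=0$, $\inf_n\norm{y_n}_2>0$ and $\partial_2(y_n)\to0$. If a bounded sequence in $L_2$ has $\partial_2\to0$, its weak cluster points commute with $\cA$. In particular, $y_n\to0$ weakly.

Call a projection \emph{admissible} if it is $\tau$-finite and lies in $\cA'\cap\cM$. Note that $P$ commutes with left and right multiplication by such projections.

\emph{Case 1: $\limsup_n\norm{ey_ne}_2>0$ for some admissible $e$.}
We may assume that $y_n\in e\cM e$ and $\norm{y_n}_2\ge c>0$. In the tracial ultrapower of $e\cM e$, with the trace induced by $\tau$, put
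\[
\cP=(\cA e)'\cap(e\cM e)^\omega,\qquad\cQ=(e(\cA'\cap\cM)e)^\omega .
\]
The conditional expectation onto $\cQ$ is $P$ applied coordinatewise, and we denote it again by $P$. Let $z$ be the central projection of $\cP$ for which $z\cP$ is atomic and $(e-z)\cP$ is atomless. The algebra $z\cP$ is a countable direct sum of matrix algebras, so it is $L_2$-separable. Since $y_n\to0$ weakly, we can choose $m(n)\ge n$ so large that $y=(y_{m(n)})_n\in\cP$ is orthogonal to $z\cP$. Then $zy=0$, $Py=0$ and $\norm y_2\ge c$.

Given $K$, split $e-z$ into projections $f_1,\dots,f_K\in\cP$ of equal trace. For every $s=\sum_j\pm f_j$ we have $y=(ys)s$, and so
\[
c\le\norm{y-P(ys)P(s)}_2\le\norm{(1-P)(ys)}_2+\norm{(1-P)s}_2 .
\]
Squaring and averaging over the signs, we see that one of the $2K$ contractions $yf_j,f_j$, say $w$, satisfies $\norm{(1-P)w}_2^2\ge c^2/(4K)$. Also $\norm w_1\le\tau(e)/K$. A suitable coordinate $w_K\in e\cM e$ of $w$ is then a contraction with
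\[
\norm{w_K}_1\le2\tau(e)/K,\qquad\norm{(1-P)w_K}_2^2\ge c^2/(8K),\qquad\partial_2(w_K)\le1/K .
\]
Thus $(1-P)w_K$ is localized at scales $1/K$.

\emph{Case 2: $\norm{ey_ne}_2\to0$ for every admissible $e$.}
We first find a sequence $x_n$, bounded in $L_1$ and in $\cM$, such that
\begin{equation}\label{escape}
\partial_2(x_n)\to0,\quad\norm{Px_n}_2\to0,\quad\liminf_n\norm{x_n}_2>0,\quad x_n^*x_n\to0\text{ and }x_nx_n^*\to0\text{ weakly in }L_2 .
\end{equation}
We use the following observation. Let $h_n\ge0$ be bounded in $L_2$, with $\partial_2(h_n)\to0$ and $\tau(eh_n)\to0$ for all admissible $e$. Then $h_n\to0$ weakly, because the projections $e^h(s,\infty)$, $s>0$, of any weak cluster point $h$ are admissible.

If $\norm{y_ne}_2\to0$ for all admissible $e$, take $x_n=y_n$. Otherwise, pass to a subsequence such that, for some admissible $e$, the operators $v_n=y_ne$ satisfy $\inf_n\norm{v_n}_2>0$ and $v_n^*v_n\to h$ weakly. Pairing with $e$ shows that $h\ne0$. For admissible $e'$, the projection $e\vee e'$ is admissible, so $\norm{e'v_n}_2\to0$. Hence $v_nv_n^*\to0$ weakly. Moreover,
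\[
\lim_n\lim_m\norm{v_nv_m^*}_2^2=\norm h_2^2>0 .
\]
Since $\partial_2(v_m)\to0$, we have $\norm{\Psi^k(v_nv_m^*)-\Psi^k(v_n)v_m^*}_2\to0$ as $m\to\infty$. Therefore
\[
\limsup_m\norm{P(v_nv_m^*)}_2\le\inf_k\norm{\Psi^kv_n}_2=\norm{Pv_n}_2=0 .
\]
So $x_n=v_nv_{m(n)}^*$ satisfies \eqref{escape} if $m(n)$ grows fast enough.

Replace $x_n$ by $x_n-Px_n$. Then $x_n\to0$ weakly, and $\norm{x_nb}_2+\norm{bx_n}_2\to0$ for every $b\in L_1(\cM,\tau)\cap\cM$. For $r=2$ and $r=q$, the mixed terms in the expansion of $\tau(|b+x_n|^r)$ tend to $0$, that is,
\[
\norm{b+x_n}_r^r-\norm b_r^r-\norm{x_n}_r^r\to0 .
\]
Given $K$, we can thus choose $n_1<\dots<n_K$ such that $z_K=\sum_jx_{n_j}$ satisfies $\partial_2(z_K)\le1$ and $\big|\norm{z_K}_r^r-\sum_j\norm{x_{n_j}}_r^r\big|\le1$ for $r=2,q$. For large $K$, these operators are localized at scales $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}, $(3)\Rightarrow(1)$]
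Suppose that there is no spectral gap. Take $y_m$ and $t_m$ from Lemma \ref{extreme}, and put $w_m=t_m^{-1/p}y_m$. By \eqref{loc} and H\"older's inequality, $\norm{y_m}_r\le Ct_m^{1/r}$ for $1\le r\le q$, and $\norm{[u_j,w_m]}_p\to0$ for every $j$. Pass to a subsequence such that $\sum_m\norm{[u_j,w_m]}_p<\infty$ for all $j$, and such that $t_m$ is monotone with consecutive terms differing by a factor at least $R$. The number $R\ge2$ is chosen below.

For $s>0$,
\[
s^{1/p-1}\int_0^s\mu(t;w_m)\,dt\le C\min\{(t_m/s)^{1/p'},\,(s/t_m)^{1/p-1/q}\}.
\]
Hence $x=\sum_mw_m$ converges in $L_1(\cM,\tau)+\cM$ and belongs to $L_{p,\infty}(\cM,\tau)$. The commutators of $x$ with $u_j$ and $u_j^*$ lie in $L_p(\cM,\tau)$. By continuity, $\delta_x$ maps $\cA$ into $L^0_{p,\infty}(\cM,\tau)$.

Consider the functionals $\ell_m(v)=t_m^{-1/p'}\tau(y_m^*v)$ on $L_{p,\infty}(\cM,\tau)$. Cutting $|v|$ at the level $\mu(t_m;v)$ writes a unit vector $v$ as $v'+v''$, where $\norm{v'}_{q'}\le C_{p,q}t_m^{1/q'-1/p}$ and $\norm{v''}_\infty\le t_m^{-1/p}$. So the $\ell_m$ are uniformly bounded. For $v\in L_1(\cM,\tau)\cap\cM$,
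\[
|\ell_m(v)|\le C\min\{t_m^{1/p}\norm v_\infty,\ t_m^{1/q-1/p'}\norm v_{q'}\}\to0 .
\]
Thus $\ell_m\to0$ pointwise on $L^0_{p,\infty}(\cM,\tau)$. If $v\in L_{p,\infty}(\cM,\tau)$ commutes with $\cA$, then so do the operators $ve^{|v|}(1/n,n)\in L_2(\cM,\tau)$, and they converge to $v$ in $L_1(\cM,\tau)+\cM$. Since $Py_m=0$, we get $\ell_m(v)=0$. Consequently, if $\delta_x$ were inner, we would have $\ell_m(x)\to0$.

However, $\ell_m(w_m)\ge1/C$. H\"older's inequality with the exponents $q$ and $q'$, in either order, gives
\[
|\ell_m(w_n)|\le C^2\min\{(t_m/t_n)^{1/q-1/p'},\,(t_m/t_n)^{1/q'-1/p'}\}.
\]
The two exponents have opposite signs. For large $R$ we conclude that $|\ell_m(x)|\ge1/(2C)$ for all $m$. So $\delta_x$ is outer.
\end{proof}

\subsection{Operators with prescribed singular values}
Part (a) of the next lemma is the usual averaging over balls. Part (b) uses a quasicentral approximate unit in a trace-kernel ideal, as in \cite{KR}.

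\begin{lemma}\label{cutoff}
For every $\eta>0$ there are $K\in\mathbb N$ and $\varepsilon\in(0,1)$ such that the following hold for each nonzero $\tau$-finite projection $e$.
\begin{enumerate}
\item[(a)] There is $h\in\cM$ with $e\le h\le\one$, $\rk h\le K\tau(e)$ and $\partial_\infty(h)\le\eta$.
\item[(b)] If $\partial_2(e)<\varepsilon\norm e_2$, there is $h\in\cM$ with $0\le h\le\one$, $\rk h\le\tau(e)$, $\mu(\tau(e)/2;h)\ge1/2$ and $\partial_\infty(h)\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $n$ with $1/n+2^{1-n}\le\eta$. Let $e_m$ be the supremum of the projections $wew^*$ over all words $w$ of length at most $m$ in $u_1^{\pm1},\dots,u_n^{\pm1}$. Put $h=\frac1n\sum_{m=0}^{n-1}e_m$. For each letter $u$ we have $ue_mu^*\le e_{m+1}$, so $uhu^*\le h+1/n$. Hence $\norm{[u_j,h]}_\infty\le1/n$ for $j\le n$, and $K=(2n+1)^n$ works.

(b) Otherwise there are projections $e_m$ with $\partial_2(e_m)/\norm{e_m}_2\to0$ for which no such $h$ exists. Let $\mathcal I$ be the norm closure in $\ell_\infty(\cM)$ of the ideal
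\[
\{(b_m):\norm{b_m}_2/\norm{e_m}_2\to0\}.
\]
Every $b\in\mathcal I$ satisfies $\norm{b_me_m}_2/\norm{e_m}_2\to0$. Put $\bar e=(e_m)$, so that $[u_j,\bar e]\in\mathcal I$ for all $j$. A quasicentral approximate unit of $\mathcal I$ \cite{Arveson} contains a positive contraction $b$ with
\[
\sum_j2^{-j}\big(2\norm{[u_j,b]}+\norm{(1-b)[u_j,\bar e]}\big)\le\eta .
\]
The positive contractions $h_m=(\one-b_m)e_m(\one-b_m)$ satisfy $\partial_\infty(h_m)\le\eta$, $\rk h_m\le\tau(e_m)$ and $\tau(h_m)/\tau(e_m)\to1$. Once the last ratio exceeds $3/4$, we have $\mu(\tau(e_m)/2;h_m)\ge1/2$. This is a contradiction.
\end{proof}

We now attach a positive operator $\tilde x$ to each $x\in S_0(\cM,\tau)$. Put $f=\mu(x)$ and
\[
r_n=\tau(e^{|x|}(2^n,\infty)),\qquad n\in\mathbb Z .
\]
These numbers are finite and decrease to $0$ as $n\to\infty$. Let $\Lambda$ be the set of those $n$ for which $r_n>0$ and $r_{n+1}$ does not lie in the interval $[2^k,2^{k+1})$ containing $r_n$. The numbers $r_n$, $n\in\Lambda$, lie in distinct dyadic intervals, and $r_{n-1}\le r_{n'}$ whenever $n'<n$. Therefore
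\begin{equation}\label{geom}
\sum_{n\in\Lambda,\ n>m}r_{n-1}\le r_m+\sum_{n\in\Lambda,\ n>m}r_n\le5r_m .
\end{equation}

Suppose that $b_n\in\cM$, $n\in\Lambda$, satisfy $\norm{b_n}_\infty\le\beta$ and $\rk b_n\le4r_{n-1}$. In the series $\sum2^nb_n$, the terms with $n>m$ have total rank at most $20r_m$, and those with $n\le m$ have total norm at most $2^{m+1}\beta$. So the series converges in measure. Since $f(t)\le2^m$ implies $r_m\le t$, we also get
\begin{equation}\label{sum}
\mu\Big(20t;\sum_{n\in\Lambda}2^nb_n\Big)\le4\beta f(t),\qquad t>0 .
\end{equation}

For $n\in\Lambda$, let $\mathcal C_n$ be the set of positive contractions $h\in\cM$ with
\[
\rk h\le2r_{n-1}\quad\text{and}\quad\mu(r_n/4;h)\ge1/2 .
\]
This set contains $e^{|x|}(2^n,\infty)$. Put $\eta_n=\inf_{h\in\mathcal C_n}\partial_\infty(h)$, choose $h_n\in\mathcal C_n$ with $\partial_\infty(h_n)\le\eta_n+2^{-|n|}$, and define
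\[
\tilde x=\sum_{n\in\Lambda}2^nh_n .
\]

\begin{proposition}\label{model}
For all $t>0$ we have
\begin{equation}\label{equiv}
\tfrac14f(8t)\le\mu(t;\tilde x)\le4f(t/20).
\end{equation}
If $E$ is closed in $\Exx$, $x\in\Exx(\cM,\tau)$ and $\nabla x\in E$, then $[a,\tilde x]\in E(\cM,\tau)$ for every $a\in\cA$.
\end{proposition}

\begin{proof}
The upper bound is \eqref{sum}. If $2^n<f(8t)\le2^{n+1}$, then $r_n>8t$, and there is $n'\ge n$ in $\Lambda$ with $r_{n'}>4t$. Since $\tilde x\ge2^{n'}h_{n'}$, we get $\mu(t;\tilde x)\ge2^{n-1}$. This proves \eqref{equiv}.

Fix $\eta>0$, take $K$ and $\varepsilon$ from Lemma \ref{cutoff}, and let $\Lambda_\eta=\{n\in\Lambda:\eta_n>\eta\}$. For $n\in\Lambda_\eta$, define $k_0\le k_1$ by
\[
2^{k_0}<r_n\le2^{k_0+1},\qquad2^{k_1}<r_{n-1}\le2^{k_1+1}.
\]
Then
\begin{equation}\label{bad}
2r_{n-1}<Kr_n\qquad\text{and}\qquad I(k)\ge\varepsilon\quad\text{for }k_0\le k\le k_1 .
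\end{equation}
Indeed, if the first inequality failed, Lemma \ref{cutoff}(a), applied to $e^{|x|}(2^n,\infty)$, would give $h\in\mathcal C_n$ with $\partial_\infty(h)\le\eta$. If the second failed, Lemma \ref{cutoff}(b), applied to a projection with trace in $[r_n/2,2r_{n-1}]$, would do the same.

By \eqref{bad}, there are at most $K$ integers in $[k_0,k_1]$. Also $f(2^{k_0})-f(2^{k_1+1})>2^{n-1}$. So $\nabla x\ge\varepsilon2^{n-1}/K$ on an interval of length at least $2^{k_0}>r_{n-1}/K$. Writing $G=\mu(\nabla x)\in E$, we obtain
\[
2^n\le2K\varepsilon^{-1}G(t/K)\qquad\text{whenever }n\in\Lambda_\eta\text{ and }t\le r_{n-1}.
\]
Fix $j$ and $t$, and split the series $y=\sum_{n\in\Lambda_\eta}2^n[u_j,h_n]$ according to whether $r_{n-1}\le t$ or $r_{n-1}>t$. By \eqref{geom}, the first part has rank at most $20t$. The second part has norm at most $8K\varepsilon^{-1}G(t/K)$. Hence
\[
\mu(20t;y)\le8K\varepsilon^{-1}G(t/K),
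\]
and $y\in E(\cM,\tau)$.

For all but finitely many $n\in\Lambda\setminus\Lambda_\eta$ we have $\norm{[u_j,h_n]}_\infty\le2^{j+1}\eta$, and each exceptional term belongs to $E(\cM,\tau)$. By \eqref{sum}, the distance in $\Exx(\cM,\tau)$ from $[u_j,\tilde x]$ to $E(\cM,\tau)$ is at most $80\cdot2^{j+1}\eta\norm x_{\Exx}$.

Since $E$ is closed in $\Exx$, the two norms are equivalent on $E$, so $E(\cM,\tau)$ is closed in $\Exx(\cM,\tau)$. Letting $\eta\to0$ gives $[u_j,\tilde x]\in E(\cM,\tau)$. The Leibniz rule and continuity extend this to all of $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, $(2)\Rightarrow(1)$]
Let $x\in\Exx(\cM,\tau)$ and $\nabla x\in E$. By Proposition \ref{model} and (2), $\tilde x$ is the sum of an element of $E(\cM,\tau)$ and a $\tau$-compact operator commuting with $\cA$. Such operators form a finite-dimensional $*$-algebra, so they are linear combinations of $\tau$-finite projections. Thus $\tilde x\in E(\cM,\tau)$, and $x\in E(\cM,\tau)$ by \eqref{equiv}.
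\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(2)]
By part (1), it suffices to construct an outer derivation from an operator $x\in\scov\cJ\setminus\cJ$.

We first show that $I(k)\to0$ as $k\to\infty$. Let $\pi$ be a unital representation of $\cA$ on a separable Hilbert space with kernel $\cA\cap K(\cH)$, and let $\varepsilon>0$. Since $\pi(\cA)$ has an amenable trace, the F{\o}lner condition of Connes \cite{Connes,Bedos} gives a finite rank projection $e$ with
\[
\sum_j2^{-j}\norm{[\pi(u_j),e]}_2<\varepsilon\norm e_2 .
\]
The same inequality holds for the direct sum of any finite number of copies of $e$ in $\pi^{\oplus\infty}$. By Voiculescu's theorem \cite{V76}, the identity representation of $\cA$ is approximately unitarily equivalent, in norm, to its direct sum with $\pi^{\oplus\infty}$. Hence $I(k)\le\varepsilon$ whenever $2^k\ge\rk e$.

The operator $x$ is bounded and has infinite rank. So $\Lambda$ is bounded above and $r_n\to\infty$ as $n\to-\infty$. The proof of \eqref{bad} made no use of $E$, and \eqref{bad} shows that every $\Lambda_\eta$ is finite. Therefore $\partial_\infty(h_n)\to0$, and $\norm{[a,h_n]}_\infty\to0$ for every $a\in\cA$. Applying \eqref{sum} after discarding finitely many terms, we obtain
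\[
\mu(21t;[a,\tilde x])=o(\mu(t;x)),\qquad t\to\infty .
\]
As $x\in\scov\cJ$, the derivation $\delta_{\tilde x}$ takes values in $\cJ$. By \eqref{equiv}, $\tilde x\notin\cJ$. Since $\tilde x$ is the only compact operator implementing $\delta_{\tilde x}$, this derivation is outer.
\end{proof}

\subsection{Consequences}
Theorem \ref{thmC}(2) applies, for instance, to every unital representation on $\cH$ of a UHF algebra or an irrational rotation algebra, and to $C[0,1]$ acting on $L_2[0,1]$. The next corollary describes the two extreme profiles.

\begin{corollary}\label{extremes}
Let $\cA\subset\cM$ be separable and let $\Exx\subset S_0(0,\infty)$.
\begin{enumerate}
\item Suppose that $\inf_kI(k)>0$. This holds if $\cA$ has no tracial state, or if $\cM=B(\cH)$ and $\cA$ has no amenable trace. If $E$ is closed in $\Exx$ and $q_E<\infty$, then $H^1(\cA,E(\cM,\tau))=0$.
\item Suppose that $\cM$ is a $\mathrm{II}_1$ factor with property $\Gamma$ and $\cA'\cap\cM=\mathbb C\one$. Then $H^1(\cA,E(\cM,\tau))=0$ if and only if $E(\cM,\tau)=\Exx(\cM,\tau)$.
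\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $\partial_2(e_n)/\norm{e_n}_2\to0$, any cluster point of the states $\tau(e_n\,\cdot)/\tau(e_n)$ on $\cM$ is $\cA$-central. This justifies the two examples. If $I\ge\varepsilon$, then telescoping gives
\[
\mu(t;x)\le\varepsilon^{-1}\sum_{j\ge0}(\nabla x)(2^jt).
\]
When $\nabla x\in E$ and $q_E<\infty$, the series converges in $E$. So Theorem \ref{thmB} applies.

(2) Sufficiency is Theorem \ref{HS}. For necessity, normalize $\tau(\one)=1$. Property $\Gamma$ provides almost central projections of every trace \cite{Dixmier}, so $I(k)=0$ for $k<0$. Hence $\nabla x=0$ for all $x$. Let $x\in\Exx(\cM,\tau)$. By Proposition \ref{model}, applied to $E^0$, the derivation $\delta_{\tilde x}$ takes values in $E(\cM,\tau)$. If it is inner, then $\tilde x\in E(\cM,\tau)+\mathbb C\one$, and $x\in E(\cM,\tau)$ by \eqref{equiv}.
\end{proof}

\begin{corollary}\label{groups}
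Let $1<p<\infty$, write $X(\cM)=L^0_{p,\infty}(\cM,\tau)$, and let $G$ be an infinite countable group.
\begin{enumerate}
\item $G$ is amenable if and only if $H^1(C_r^*(G),X(B(\ell_2(G))))\ne0$.
\item If $G$ is icc, it is inner amenable if and only if $H^1(C_r^*(G),X(L(G)))\ne0$.
\item $G$ has property (T) if and only if $H^1(C^*(\pi(G)),X(\cM))=0$ for every unitary representation $\pi$ of $G$ in a semifinite von Neumann algebra $\cM$.
\item A $\mathrm{II}_1$ factor $\cM$ with separable predual has property $\Gamma$ if and only if $H^1(\cA,X(\cM))\ne0$ for every weakly dense separable $C^*$-subalgebra $\cA$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thmA}, each assertion is a statement about spectral gap.

In (1), the conjugation representation on the Hilbert--Schmidt class is a multiple of the regular representation, which has almost invariant vectors exactly when $G$ is amenable.

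In (2), $\ker P=\ell_2(G\setminus\{1\})$ with the conjugation action. The existence of almost invariant vectors in this space is inner amenability \cite{Effros}.

In (3), property (T) gives spectral gap for every unitary representation. Conversely, let $\sigma$ have almost invariant vectors but no nonzero invariant vector. Take $\pi=1\oplus\sigma$, with $\cM$ the algebra of all bounded operators. The conjugation representation on the Hilbert--Schmidt class contains $\sigma$, so there is no spectral gap.

In (4), property $\Gamma$ excludes spectral gap for every weakly dense separable subalgebra. If $\cM$ does not have property $\Gamma$, then by \cite[Theorem 2.1]{Connes} there are finitely many unitaries $v_j$ and a constant $C$ with $\norm{x-\tau(x)\one}_2\le C\sum_j\norm{[v_j,x]}_2$ for all $x\in\cM$. Any weakly dense separable $C^*$-subalgebra containing these unitaries has spectral gap.
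\end{proof}

\end{document}
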